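\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
We find all separated sets $\Lambda\subseteq\bR$ such that every real-valued function $\sum_k c_ke^{-\gamma(x-k)^2}$ with $c\in\ell^p$ is determined, up to a sign, by its absolute values on $\Lambda$. The criterion is an explicit condition on the integrated counting function of $\Lambda$. For arbitrary sets it is accurate up to two points, and this is optimal. For complex-valued functions it decides, on every set, whether the samples determine the modulus. For totally positive generators of Gaussian type we characterize sign retrieval up to finitely many points.
\end{abstract}

\title[A Characterization of Sign Retrieval]{A Characterization of Sign Retrieval in Shift-Invariant Spaces with Gaussian Generator}
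\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Phase-retrieval, shift-invariant space, Gaussian, critical density, Jensen's formula}
\maketitle

Phase-retrieval asks for a function when only the moduli of its measurements are known. For point samples of a real-valued function the missing phases are signs. Whether they can be recovered depends on the signal model and on the sampling set. Our models are the shift-invariant spaces
$$
V^p_\beta(g)=\Big\{\sum_{k\in\bZ}c_k\,g(\cdot-\beta k): c\in\ell^p(\bZ)\Big\},\qquad 0<p\le\infty,
$$
mainly with the generator $\phi_\gamma(x)=e^{-\gamma x^2}$, $\gamma>0$. We write $V^p(g)=V^p_1(g)$. We say that \emph{sign retrieval is possible on $\Lambda$} for such a space if any two real-valued members $f,h$ with $|f|=|h|$ on $\Lambda$ satisfy $h=f$ or $h=-f$.

Following work of Thakur on bandlimited functions \cite{Tha}, Gr\"ochenig \cite{Gro} proved that sign retrieval is possible for $V^\infty(\phi_\gamma)$ on every separated set of lower Beurling density $D^-(\Lambda)>2$, and that it fails for uniform density less than $2$. Romero \cite{Rom} removed the separation from the sufficient condition, replaced $D^-$ by a larger ``circular'' density, and allowed totally positive generators of Gaussian type. Baranov, Belov, and Gr\"ochenig \cite{BBG} obtained sign retrieval on certain sets of density $2$, namely bounded perturbations of $\frac12\bZ$ that satisfy an averaging condition of Avdonin type. Complex-valued functions are treated in \cite{Gro,CC}, again for $D^-(\Lambda)>2$.

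We replace these sufficient conditions by one that is also necessary. Since our functions are real analytic, sets with a finite accumulation point are trivial, and \emph{all sampling sets are assumed to be locally finite}. A \emph{counting function} of $\Lambda$ is a function $n:\bR\to\bZ$ such that $n(b)-n(a)=\#(\Lambda\cap(a,b])$ for $a<b$. It is unique up to an additive integer. To each counting function we associate
\begin{equation}\label{eq:U}
U(t)=\int_0^t\big(n(s)-2s\big)\,ds .
\end{equation}

\begin{tm}\label{main}
Let $0<p\le\infty$ and let $\Lambda\subseteq\bR$ be separated. Then the following are equivalent.
\begin{itemize}
\item[(A)] Sign retrieval is possible on $\Lambda$ for $V^p(\phi_\gamma)$.
\item[(B)] $\Lambda$ is a uniqueness set for $V^{p/2}_{1/2}(\phi_{2\gamma})$.
\item[(C)] $e^{\gamma U}\notin L^p(\bR)$ for every counting function of $\Lambda$.
\end{itemize}
The same holds if $\Lambda$ is a finite union of separated sets, or if the gaps of $\Lambda$ have bounded length.
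\end{tm}

In the setting of \cite{Gro}, where $p=\infty$, sign retrieval thus fails precisely when one of the functions $U$ is bounded above. For a general step size $\beta$ one replaces $\Lambda$ and $\gamma$ by $\beta^{-1}\Lambda$ and $\beta^2\gamma$.

The next theorem says what remains true without any hypothesis on $\Lambda$.

\begin{tm}\label{arb}
Let $0<p\le\infty$. For every $\Lambda$, conditions {\rm (B)} and {\rm (C)} are equivalent and imply {\rm (A)}. Moreover:
\begin{itemize}
\item[(i)] {\rm (C)} holds if and only if any two complex-valued $f,h\in V^p(\phi_\gamma)$ with $|f|=|h|$ on $\Lambda$ satisfy $|f|=|h|$ on $\bR$.
\item[(ii)] If {\rm (C)} fails, then {\rm (A)} fails after any two points are deleted from $\Lambda$.
\item[(iii)] There are explicit sets $\Lambda_\tau$, $\frac12<\tau<1$, all violating {\rm (C)}, such that {\rm (A)} fails if and only if $\tau$ is a fraction with odd denominator. For all other $\tau$, {\rm (A)} holds even after one point is deleted.
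\end{itemize}
\end{tm}

Finally we consider the generators of \cite{Rom}. Up to a constant factor, a totally positive function of Gaussian type is given by
\begin{equation}\label{eq:g}
\hat g(\xi)=\widehat{\phi_\gamma}(\xi)\prod_{j=1}^m(1+2\pi i\delta_j\xi)^{-1},\qquad \delta_j\in\bR\setminus\{0\}.
\end{equation}

\begin{tm}\label{tp}
Let $g$ be as in \eqref{eq:g}, $0<p\le\infty$, and $\Lambda\subseteq\bR$.
\begin{itemize}
\item[(i)] If $e^{\gamma(U(t)-m|t|)}\notin L^p$ for every counting function, then sign retrieval is possible on $\Lambda$ for $V^p(g)$.
\item[(ii)] If $e^{\gamma(U(t)+(m+1)|t|)}\in L^p$ for some counting function, then it fails.
\item[(iii)] For no $g$ can $m$ in {\rm (i)} be replaced by a smaller number, even for separated sets.
\end{itemize}
In particular, sign retrieval is possible on $\Lambda\setminus E$ for every finite set $E$ if and only if
\begin{equation}\label{eq:robust}
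\limsup_{|t|\to\infty}\frac{U(t)}{|t|}=\infty .
\end{equation}
\end{tm}

Some comments and examples will explain these conditions.

(i) If $D^-(\Lambda)>2$, then $U$ grows quadratically. Romero's circular density equals $2+\limsup_{r\to\infty}\frac{4}{\pi r^2}\int_0^\pi U(r\cos\theta)\,d\theta$, so it exceeds $2$ only if $\limsup U(t)/t^2>0$. Hence Theorem~\ref{tp} contains the sign retrieval theorems of \cite{Gro,Rom}. Condition \eqref{eq:robust} is much weaker. It holds, for instance, for $\{j/2-\log j: j\ge2\}$, which lies in a half-line and has density $2$ there.

(ii) Theorem~\ref{main} decides all separated sets of critical density. For $a+\frac12\bZ$ we have $U(t)=(l-\frac12-2a)t+O(1)$ with $l\in\bZ$. So sign retrieval fails on this set exactly when $p=\infty$ and $a\in\frac14+\frac12\bZ$. If the points $\frac j2-\frac14$ are moved to $\frac j2-\frac14+\frac aj$ for large $|j|$, then $U(t)=lt-a\log|t|+O(1)$ as $|t|\to\infty$. For $p<\infty$ sign retrieval is then possible if and only if $a\gamma p\le1$. Thus the answer depends on $p$ and on the width of the Gaussian.

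(iii) For arbitrary sets, Corollary~\ref{part} below gives an exact criterion for (A), but it involves the partitions of $\Lambda$. For $m\ge1$, Theorem~\ref{tp}(iii) shows that (C) is no longer the right condition. We do not classify the sets that fall between (i) and (ii) of that theorem.

In Section~\ref{real} we describe the zero sets of $V^p(\phi_\gamma)$ and prove the statements about real-valued functions. Section~\ref{complex} treats complex-valued functions, and Section~\ref{type} the generators \eqref{eq:g}. The combinatorial step in Theorem~\ref{main} is a splitting lemma, whose proof is given in Section~\ref{splitproof}.

\section{Sign Retrieval for Real-Valued Functions}\label{real}

We call $S$ a \emph{zero set} for a space if some non-zero member vanishes on $S$, and possibly elsewhere. Otherwise $S$ is a uniqueness set. Since our generators are real, this member can be taken to be real-valued.

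We use the complement property \cite{BCE,AG}: \emph{sign retrieval fails on $\Lambda$ if and only if $\Lambda$ is the disjoint union of two zero sets.} Indeed, if $|f|=|h|$ on $\Lambda$ and $h\ne\pm f$, then at each point of $\Lambda$ one of the non-zero functions $f\pm h$ vanishes. Conversely, if $f_1,f_2\neq0$ are real-valued and $f_1f_2=0$ on $\Lambda$, then $|f_1+f_2|=|f_1-f_2|$ on $\Lambda$.

\vspace{3mm}
\noindent\textbf{Step 1.} \emph{Geometric means.}
Let $f=\sum_kc_k\phi_\gamma(\cdot-k)$ with $0\ne c\in\ell^\infty$. As in \cite{BBG} we write
$$
f(z)=e^{-\gamma z^2}F(e^{2\gamma z}),\qquad F(w)=\sum_{k\in\bZ}c_ke^{-\gamma k^2}w^k,
$$
with $F$ holomorphic on $\bC\setminus\{0\}$. Set
$$
A_f(t)=\exp\Big(-\gamma t^2+\frac1{2\pi}\int_0^{2\pi}\log|F(e^{2\gamma t+i\theta})|\,d\theta\Big).
$$
Let $\nu(t)\in\bZ$ be the winding number of $F$ along $|w|=e^{2\gamma t}$, extended to be right-continuous. Then $\nu(b)-\nu(a)$ is the number of zeros of $F$ in $e^{2\gamma a}<|w|\le e^{2\gamma b}$. In particular, it is at least the number of zeros of $f$ in $(a,b]$. If $c$ is supported in $[k_-,k_+]$, then $k_-\le\nu\le k_+$. Jensen's formula reads
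\begin{equation}\label{eq:jensen}
A_f(t)=A_f(0)\exp\Big(2\gamma\int_0^t(\nu(s)-s)\,ds\Big).
\end{equation}

The next lemma is a weighted form of Mahler's comparison between the coefficients and the geometric mean of a polynomial \cite{Mah}. Its constants depend only on $\gamma$ and $p$, and not on the degree. Let $\kappa(x)=\frac\gamma2\cosh^{-2}(\gamma x)$, an even probability density.

\begin{lemma}\label{mean}
{\rm (i)} $A_f(t)\le\sum_k|c_k|\phi_\gamma(t-k)$, and hence $\|A_f\|_p\le C\|c\|_p$.

{\rm (ii)} If $c$ has finite support, then $\|c\|_p\le C\|A_f\|_p$ and
\begin{equation}\label{eq:max}
|f(t+iy)|\le Ce^{\gamma y^2}\exp\big((\kappa*\log A_f)(t)\big).
\end{equation}

{\rm (iii)} Every sequence of finitely supported $c$ with $A_f(0)=1$ and $\|A_f\|_p$ bounded has a subsequence that converges, boundedly and coordinatewise, to a non-zero element of $\ell^p$.
\end{lemma}

\begin{proof}
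(i) Apply the triangle inequality to the series for $F$.

(ii) We have
$$
\log(e^{2\gamma t}+e^{2\gamma s})=2\gamma\int_\bR\max(t-x,s)\,\kappa(x)\,dx,
$$
because both sides have the second derivative $2\gamma\kappa(t-s)$ in $t$ and tend to $2\gamma s$ as $t\to-\infty$. Write $F(w)=aw^l\prod_j(w-w_j)$ with $|w_j|=e^{2\gamma s_j}$. The mean of $\log|F|$ over $|w|=e^{2\gamma t}$ is
$$
I(t)=\log|a|+2\gamma lt+2\gamma\sum_j\max(t,s_j).
$$
Since $|w-w_j|\le e^{2\gamma t}+e^{2\gamma s_j}$, we obtain $\log|F|\le(\kappa*I)(t)$ on this circle. Now $I(t)=\log A_f(t)+\gamma t^2$, and convolution with $\kappa$ changes $t^2$ only by a constant. This gives \eqref{eq:max}. Cauchy's estimate on the same circle gives
$$
|c_k|e^{-\gamma(t-k)^2}\le C\exp\big((\kappa*\log A_f)(t)\big).
$$
For $p=\infty$ take $t=k$. For $p<\infty$, Jensen's inequality yields $|c_k|^p\le C(\kappa*A_f^p)(t)$ for $t\in[k,k+1]$. Integrate over this interval and sum over $k$.

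(iii) By (ii) the sequences are bounded in $\ell^p$, so a subsequence converges coordinatewise to an element of $\ell^p$. The inequality $\sum_k|c_k|e^{-\gamma k^2}\ge1$ from (i) passes to the limit.
\end{proof}

\noindent\textbf{Step 2.} \emph{The zero sets.}
For a set $S$ with counting function $n$, put
$$
u(t)=\int_0^t(n(s)-s)\,ds .
$$
Jensen's formula was used in \cite{GRS,Rom} to bound the density of zeros. In the form \eqref{eq:jensen} it is the only obstruction.

\begin{lemma}\label{zero}
$S$ is a zero set for $V^p(\phi_\gamma)$ if and only if $e^{2\gamma u}\in L^p$ for some counting function of $S$.
\end{lemma}

\begin{proof}
Let $0\neq f\in V^p(\phi_\gamma)$ vanish on $S$, and normalize $n$ by $n(0)=\nu(0)$. Then $n\le\nu$ on $[0,\infty)$ and $n\ge\nu$ on $(-\infty,0]$. Hence $e^{2\gamma u}\le A_f/A_f(0)\in L^p$.

Conversely, assume that $e^{2\gamma u}\in L^p$, and let $T>0$. The set $S_T=S\cap(-T,T]$ has $n(T)-n(-T)$ points. By counting dimensions we find $c\ne0$, supported in $[n(-T),n(T)]$, such that $f$ vanishes on $S_T$. We normalize $A_f(0)=1$. For $t\ge0$,
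$$
n(T)-\nu(t)\ge\#\big(S_T\cap(t,\infty)\big)\ge n(T)-n(t),
$$
so $\nu(t)\le n(t)$. In the same way $\nu(t)\ge n(t)$ for $t\le0$. Thus $A_f\le e^{2\gamma u}$ for every $T$. Letting $T\to\infty$ and using Lemma~\ref{mean}(iii), we obtain a non-zero function in $V^p(\phi_\gamma)$ that vanishes on $S$.
\end{proof}

\noindent\textbf{Step 3.} \emph{Splitting the sampling set.}
A \emph{splitting} of $\Lambda$ is a partition $\Lambda=S_1\cup S_2$ together with counting functions $n_1,n_2$ of the two parts. Then $n=n_1+n_2$ is a counting function of $\Lambda$, and $U=u_1+u_2$. The imbalance of the splitting is
$$
\Delta(t)=u_1(t)-u_2(t)=\int_0^t\big(n_1(s)-n_2(s)\big)\,ds .
$$
Since $2\max(u_1,u_2)=U+|\Delta|$, Lemma~\ref{zero} and the complement property give the following.

\begin{cor}\label{part}
For every $\Lambda$, sign retrieval fails for $V^p(\phi_\gamma)$ if and only if $e^{\gamma(U+|\Delta|)}\in L^p$ for some splitting of $\Lambda$.
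\end{cor}

It remains to remove $\Delta$. The alternating splitting $n_1=\lfloor n/2\rfloor$, $n_2=\lceil n/2\rceil$ only gives $|\Delta(t)|\le|t|$. In general no splitting has bounded imbalance, because $|\Delta'|\ge1$ on each gap where $n$ is odd. However, $\Delta$ need only be small near the peaks of $U$, and this can be arranged.

\begin{lemma}[Splitting lemma]\label{split}
Assume that $\Lambda$ is a finite union of separated sets, or that its gaps have bounded length. If $e^{\gamma U}\in L^p$ for a counting function $n$, then there is a splitting with $n_1+n_2=n$ and $e^{\gamma(U+|\Delta|)}\in L^p$.
\end{lemma}

This lemma is proved in Section~\ref{splitproof}.

\begin{proof}[Proof of Theorem~\ref{main}]
After a dilation, Lemma~\ref{zero} says that the zero sets for $V^p_\beta(\phi_\gamma)$ are those with $\exp\big(2\gamma\int_0^t(\beta n(s)-s)\,ds\big)\in L^p$ for some $n$. For $V^{p/2}_{1/2}(\phi_{2\gamma})$ the condition is $e^{2\gamma U}\in L^{p/2}$. Thus (B) and (C) are equivalent. By Corollary~\ref{part}, (C) implies (A). So far $\Lambda$ was arbitrary, which also proves the first assertion of Theorem~\ref{arb}. Finally, (A) implies (C) by Lemma~\ref{split} and Corollary~\ref{part}.
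\end{proof}

\begin{proof}[Proof of Theorem~\ref{arb}(ii)]
Let $e^{\gamma U}\in L^p$ and delete two points. The remaining set has a counting function equal to $n+1$ near $-\infty$ and to $n-1$ near $+\infty$. This replaces $U$ by $U-|t|+O(1)$. Apply Corollary~\ref{part} with the alternating splitting.
\end{proof}

We now show that \emph{the hypothesis on $\Lambda$ in Theorem~\ref{main} cannot be dropped}.

\begin{proof}[Proof of Theorem~\ref{arb}(iii)]
For $i\ge1$ put
$$
\ell_i=9^i,\qquad t_1=0,\qquad t_{i+1}=t_i+\ell_i,\qquad a_i=\frac{\ell_i}{2+2\tau}.
$$
At each of the two base points $x=t_i+a_i$ and $x=t_{i+1}-a_i$ place the cluster
$$
\{x+\ell_i^{-1}+j\ell_i^{-3}:1\le j\le\ell_i\}.
$$
Let $\Lambda_\tau$ consist of these clusters and their reflections in the origin. Take $n(0)=0$. Then $n(t_i)=2t_i$, and $U$ is even.

Suppose for a moment that each cluster is collapsed to its base point. Then $U$ is symmetric on $[t_i,t_{i+1}]$, and its value at $t_i+s$ is $-s^2+\ell_i(s-a_i)_+$ for $0\le s\le\ell_i/2$. Here $\ell_i(s-a_i)_+\le\ell_is^2/(4a_i)=\frac{1+\tau}2s^2$. In the actual set, the displacements from the base point add up to $1+O(\ell_i^{-1})$ in each cluster. With $d(t)=\min_j|t-t_j|$ we therefore have
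\begin{equation}\label{eq:ex1}
-d(t)^2-C\le U(t)+2i\le-\tfrac{1-\tau}2\,d(t)^2+C,\qquad t\in[t_i,t_{i+1}].
\end{equation}
Thus (C) fails for every $p$.

Consider a splitting with $n_1+n_2=n$ on $[t_i,t_{i+1}]$. Then $n_1-n_2$ takes even values $2\sigma_i,2\sigma_{i+1}$ at the endpoints, and an odd value $q_i$ between the two clusters. The base points are $2\tau a_i$ apart, so
\begin{equation}\label{eq:ex2}
\big|\Delta(t_{i+1})-\Delta(t_i)-2a_i(\sigma_i+\sigma_{i+1}+\tau q_i)\big|
\le\frac{2|\sigma_{i+1}-\sigma_i|+2}{\ell_i}.
\end{equation}
The right-hand side bounds the signed sum of the displacements.

Let $\tau=r/q$ with $q$ odd, and fix a large even $i_0$. For $i<i_0$ choose $\sigma_i=0$ and $q_i=1$. For $i\ge i_0$ choose $q_i=q$, and $\sigma_i=0$ or $-r$ according as $i$ is even or odd. This can be realized, since $n_1-n_2$ can change across a cluster by any odd number of modulus at most $\ell_i$. Split the negative points symmetrically. By \eqref{eq:ex2} the values $\Delta(t_i)$ are bounded, and hence $|\Delta|\le C(1+d)$ on $[0,\infty)$. By \eqref{eq:ex1} and Corollary~\ref{part}, sign retrieval fails for every $p$.

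Conversely, suppose that sign retrieval fails on $\Lambda_\tau\setminus E$, where $\#E\le1$. Then it fails for $p=\infty$, so this set has a splitting with $u_1,u_2$ bounded above. Near $\pm\infty$ we have $n_1+n_2=n+k_\pm$, where $k_--k_+=\#E$. Since $U(\pm t_i)=O(i)$ and $u_1+u_2$ is bounded above, $k_+\le0\le k_-$. So one of $k_\pm$ is zero, and by symmetry we assume $k_+=0$.

Then $U+|\Delta|$ is bounded above on $[0,\infty)$. By \eqref{eq:ex1}, $\Delta=O(i)$ on $[t_i,t_i+1]$, and therefore $\sigma_i=O(i)$. Now \eqref{eq:ex2} gives
$$
\sigma_i+\sigma_{i+1}+\tau q_i=O(i\,9^{-i}).
$$
Thus $q_i=O(i)$, and the fractions $-(\sigma_i+\sigma_{i+1})/q_i$ are within $O(i\,9^{-i})$ of $\tau$. Two consecutive ones are either equal or at least $|q_iq_{i+1}|^{-1}\ge ci^{-2}$ apart. Hence they are eventually equal to $\tau$, which therefore has an odd denominator.
\end{proof}

\section{Complex-Valued Functions}\label{complex}

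A complex-valued $f\in V^p(\phi_\gamma)$ is in general not determined by $|f|$ up to a constant factor; the ambiguities are studied in \cite{Gro}. The most that samples can determine is $|f|$ on $\bR$. Theorem~\ref{arb}(i) follows at once from the equivalence of (B) and (C) and the next lemma. Its easy inclusion is \cite[Lemma~3]{Gro} when $p=\infty$.

\begin{lemma}
The functions $|f|^2-|h|^2$ with $f,h\in V^p(\phi_\gamma)$ are exactly the real-valued members of $V^{p/2}_{1/2}(\phi_{2\gamma})$.
\end{lemma}

\begin{proof}
We have
$$
|f(x)|^2=\sum_{k,l}c_k\overline{c_l}\,e^{-\gamma(k-l)^2/2}\,\phi_{2\gamma}\big(x-\tfrac{k+l}2\big).
$$
For fixed $k-l$ the products $c_k\overline{c_l}$ have $\ell^{p/2}$-norm at most $\|c\|_p^2$. Summing with the Gaussian weights shows that $|f|^2\in V^{p/2}_{1/2}(\phi_{2\gamma})$.

For the converse we associate to a real sequence $r$ the functions
$$
G_r(w)=\sum_jr_je^{-\gamma j^2/2}w^j,\qquad
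R_r(x)=\sum_jr_j\phi_{2\gamma}(x-\tfrac j2)=e^{-2\gamma x^2}G_r(e^{2\gamma x}).
$$
Assume first that $r\ne0$ has finite support, and define
$$
b_{2k}=2e^{\gamma/2}\big(|r_{2k-1}|+|r_{2k}|+|r_{2k+1}|\big),\qquad b_{2k+1}=0 .
$$
For real $w\neq0$, the inequality between the geometric and arithmetic means gives
$$
e^{-\gamma(2k+1)^2/2}|w|^{2k+1}\le\tfrac12e^{\gamma/2}\big(e^{-2\gamma k^2}w^{2k}+e^{-2\gamma(k+1)^2}w^{2k+2}\big).
$$
Hence $|G_r|\le\frac12G_b$ on $\bR\setminus\{0\}$.

Let $a=b+r$ or $a=b$. The Laurent polynomial $G_a$ is strictly positive on $\bR\setminus\{0\}$. So its lowest exponent is even and its zeros form conjugate pairs. Consequently $G_a(w)=F(w)\overline{F(\bar w)}$ for a Laurent polynomial $F$. The function $f(x)=e^{-\gamma x^2}F(e^{2\gamma x})$ satisfies $|f|^2=R_a$ and $A_f^2\le R_{|a|}$. By Lemma~\ref{mean}(ii), its coefficients obey $\|c\|_p^2\le C\|r\|_{p/2}$.

Thus $R_r=R_{b+r}-R_b=|f|^2-|h|^2$, with a bound on the coefficients that does not depend on the support of $r$. For general $r\in\ell^{p/2}$, apply this to the truncations of $r$ and pass to coordinatewise limits along a subsequence.
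\end{proof}

\section{Generators of Gaussian Type}\label{type}

Let $g$ be as in \eqref{eq:g}, and let $m_+$ and $m_-$ be the numbers of positive and negative $\delta_j$. Define $g_j$ by keeping only the first $j$ factors of the product, so that $g_0=\phi_\gamma$ and $g_m=g$. These functions decay exponentially. For a real bounded sequence $c\neq0$ put $f_j=\sum_kc_kg_j(\cdot-k)$. In this section $A$ and $\nu$ refer to $f_0$.

As in \cite{GRS,Rom}, we apply Rolle's theorem to the identity
\begin{equation}\label{eq:rolle}
(e^{x/\delta_j}f_j)'=\delta_j^{-1}e^{x/\delta_j}f_{j-1}.
\end{equation}
Note that $e^{x/\delta_j}f_j$ tends to $0$ at $+\infty$ if $\delta_j<0$, and at $-\infty$ if $\delta_j>0$. So in passing from $f_m$ to $f_0$ we lose at most $m$ zeros in any interval, at most $m_+$ in $(t,\infty)$, and at most $m_-$ in $(-\infty,t]$. We write $t_\pm=\max(\pm t,0)$.

\begin{lemma}\label{zerog}
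If $S$ is a zero set for $V^p(g)$, then $e^{2\gamma(u(t)-mt_+)}\in L^p$ for some counting function of $S$. If $e^{2\gamma(u(t)+mt_+)}\in L^p$ for some counting function, then $S$ is a zero set for $V^p(g)$.
\end{lemma}

\begin{proof}
Let $f_m\in V^p(g)$ vanish on $S$. Then $(n-\nu)(b)-(n-\nu)(a)\le m$ for $a<b$. We can therefore normalize $n$ so that $\min_{t\le0}(n-\nu)=0$, and then $n-\nu\le m$ on $[0,\infty)$. By \eqref{eq:jensen}, $e^{2\gamma(u-mt_+)}\le A/A(0)\in L^p$.

For the second statement, replace $n$ by $n+m_-$. The hypothesis becomes $e^{2\gamma(u+m_+t_++m_-t_-)}\in L^p$. For $T>0$ choose a real $c\ne0$, supported in $[n(-T),n(T)]$, such that $f_m$ vanishes on $S_T=S\cap(-T,T]$ and $A(0)=1$. We call $c$ a \emph{finite section}. Let $n_T$ be the counting function of $S_T$ that agrees with $n$ on $[-T,T]$. Counting the zeros of $f_0$ to the right and to the left of $t$, as in Lemma~\ref{zero}, we find
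\begin{equation}\label{eq:nu}
n_T-m_-\le\nu\le n_T+m_+ .
\end{equation}
Hence $A\le e^{2\gamma(u+m_+t_++m_-t_-)}$. Let $T\to\infty$ and use Lemma~\ref{mean}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tp}, except for (iii)]
If sign retrieval fails, then $\Lambda$ has a splitting with $e^{2\gamma(u_i-mt_+)}\in L^p$ for $i=1,2$. The geometric mean of these two functions is $e^{\gamma(U-m|t|)}$, where $U$ belongs to the counting function $n_1+n_2-m$. This proves (i).

For (ii) take $n_1=\lfloor(n-m)/2\rfloor$ and $n_2=\lceil(n-m)/2\rceil$. Then $2(u_i+mt_+)\le U+(m+1)|t|$, so both parts are zero sets.

Condition \eqref{eq:robust} does not depend on the counting function and survives finite deletions. By (i) it implies sign retrieval for $V^\infty(g)$, and hence for $V^p(g)$. If \eqref{eq:robust} fails, then $U(t)\le C|t|$. Deleting $2N$ points lets us replace $U$ by $U-N|t|+O(1)$, and (ii) applies for large $N$. If $\Lambda$ is finite, we delete all of it.
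\end{proof}

To see that \emph{the constant $m$ is sharp}, we show that the upper bound in \eqref{eq:nu} improves by $m$ wherever $A$ grows quickly.

\begin{lemma}\label{fast}
For every $\eps>0$ there is an $M=M(g,\eps)$ with the following property. Let all gaps of $S$ have length in $[\frac12,2]$, and consider a finite section with $T\ge M$. If $0\le t\le T$ and $n(t)-t\ge M$, then $\nu\le n-m_-$ on $[t,t+1]$, outside a set of measure $\eps$. If $-T\le t\le0$ and $n(t)-t\le-M$, then $\nu\ge n+m_+$ on $[t-1,t]$, outside a set of measure $\eps$.
\end{lemma}

\begin{proof}
The two statements are symmetric. If the first is false, take a sequence of counterexamples with $M\to\infty$. Set $\theta=2\gamma(n(t)-t)$, so that $\theta\to\infty$, and
$$
\psi_j(x)=\delta_1\cdots\delta_j\,\theta^j e^{-\theta x}f_j(t+x)/A(t),\qquad 0\le j\le m .
$$
By \eqref{eq:nu}, $|\nu(t+x)-n(t)|\le m+1+2|x|$. So \eqref{eq:jensen} gives
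$$
\log A(t+x)-\log A(t)\le\theta x+C(1+x^2).
$$
By \eqref{eq:max}, the entire functions $\psi_0$ are locally uniformly bounded. By the definition of $A(t)$, $\max_{0\le y\le\pi/\gamma}|\psi_0(iy)|\ge1$. Along a subsequence, $\psi_0$ thus converges to an entire function $\psi\not\equiv0$.

Equation \eqref{eq:rolle} becomes $\psi_j'+(\theta+\delta_j^{-1})\psi_j=\theta\psi_{j-1}$. Fix $R>0$. For large $M$ the function $\psi_m$ has at least $m+1$ zeros in $[-R-2m-3,-R-1]$. So $\psi_j$ has a zero $a$ there, and
$$
\psi_j(x)=\theta\int_a^xe^{-(\theta+1/\delta_j)(x-y)}\psi_{j-1}(y)\,dy,\qquad |x|\le R.
$$
The kernel is an approximate identity. By induction, $\psi_j\to\psi$ locally uniformly on $\bR$ for every $j$.

Eventually, then, $\psi_j\psi_{j-1}>0$ for all $j$ on $[0,1]$, outside a set of measure $\eps$. At a corresponding point $s\in[t,t+1]$, the modulus of $e^{x/\delta_j}f_j(x)$ has positive derivative by \eqref{eq:rolle}. Hence Rolle's theorem loses no zero in $(s,\infty)$, and it gains one if $\delta_j<0$. It follows that
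$$
n(T)-\nu(s)\ge n(T)-n_T(s)+m_- .
$$
Thus $\nu(s)\le n(s)-m_-$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tp}(iii)]
Let $0<\eps<\frac14$ be small, put $\eta=(2m+2)\eps$, and take $M\ge m+1$ as in Lemma~\ref{fast}. If $v$ has Lipschitz constant $\frac12$, then $n(t)=\lfloor t+v(t)\rfloor$ is a counting function of a set $S$ with gaps in $[\frac12,2]$. We choose $v$ so that, near $+\infty$, the function $n(t)-t$
\begin{itemize}
\item has an integer period $P$ and mean value $m_--\eta$, and
\item is at least $M+1$ on an interval of length $(1-\eps)P$ in each period.
\end{itemize}
For this, let $P$ be large and let $v=M+2$ except for one triangular dip of width $\eps P$ per period. The depth of the dip adjusts the mean. Near $-\infty$ we require the same of $t-n(t)$, with mean value $m_+-\eta$.

Consider a finite section for $S+\eps$ or $S-\eps$, with the translated counting function. The translation changes the means by $\eps$. Take a full period in $[0,T]$. By Lemma~\ref{fast}, $\nu$ is at most the counting function minus $m_-$ there, outside a set of measure $2\eps P$. On that set we lose at most $m$, by \eqref{eq:nu}. So the mean of $\nu(t)-t$ over the period is at most
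$$
-\eta+\eps+2m\eps=-\eps .
$$
Furthermore, $\nu(t)-t\le C$ on $[0,T]$, and $\nu(t)-t\le C-(t-T)$ for $t\ge T$. The negative axis is treated in the same way. Hence $A(t)\le Ce^{-2\gamma\eps|t|}$ uniformly in $T$. By Lemma~\ref{mean}(iii), both $S+\eps$ and $S-\eps$ are zero sets for every $V^p(g)$.

Sign retrieval therefore fails on the separated set $\Lambda=(S-\eps)\cup(S+\eps)$. Its counting function $n(t+\eps)+n(t-\eps)+m_+-m_-$ gives
$$
U(t)=(m-2\eta)|t|+O(1).
$$
If $\mu<m-2\eta$, then $e^{\gamma(U(t)+lt-\mu|t|)}\notin L^p$ for every $l\in\bZ$. Since $\eta$ is arbitrarily small, (i) is false with any $\mu<m$ in place of $m$.
\end{proof}

\section{Proof of the Splitting Lemma}\label{splitproof}

We enumerate $\Lambda$ so that $n(\lambda_j)=j$. Let $\omega:\bZ\to\bZ$ satisfy $\omega(0)=0$ and $|\omega(j)-\omega(j-1)|=1$ for all $j$. Then
$$
n_1=\tfrac12(n+\omega\circ n),\qquad n_2=\tfrac12(n-\omega\circ n)
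$$
define a splitting with $\Delta'=\omega\circ n$. Our task is to choose the walk $\omega$.

\begin{proof}[Proof of Lemma~\ref{split}]
(i) Suppose that the gaps have bounded length. Put $\omega(j)=0$ for even $j$. For odd $j$ choose $\omega(j)=\pm1$ successively, moving away from the origin, so that $\Delta$ starts to move towards $0$ on the corresponding gap. Then $|\Delta|$ never exceeds the supremum of the gap lengths, and we are done.

From now on $\Lambda$ is a finite union of separated sets. Fix an integer $K\ge1$ such that $\lambda_{j+K}-\lambda_j\ge4$ whenever both points exist.

(ii) Let $W(t)=\sup_s\big(U(s)-|t-s|\big)$. We claim that $U$ is bounded above and that $e^{\gamma W}\in L^p$. This is clear for $p=\infty$. For $p<\infty$, the convexity of $U(s)+s^2$ gives $U(s)\le\frac1{12}+\int_{s-1/2}^{s+1/2}U$. By Jensen's inequality,
$$
e^{p\gamma U(s)}\le C\int_{s-1/2}^{s+1/2}e^{p\gamma U(y)}\,dy .
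$$
Thus $U$ is bounded above, and $e^{p\gamma W}\le C\,e^{p\gamma U}*e^{-p\gamma|\cdot|}\in L^1$.

(iii) Put $X=\{s:|n(s)-2s|\le K+1\}$. \emph{It suffices to find a walk with $|\omega|\le K$ for which $\Delta$ is bounded on $X$.}

Indeed, given $t$, let $s$ maximize $U(s)-(K+1)|t-s|$. Then $U(y)\le U(s)+(K+1)|y-s|$ for all $y$, and so
$$
-(K+1)\le U'(s-)\le U'(s+)=n(s)-2s\le K+1 .
$$
Thus $s\in X$; in particular $X\ne\emptyset$. Moreover,
$$
U(t)+|\Delta(t)|\le U(s)-(K+1)|t-s|+|\Delta(s)|+K|t-s|\le W(t)+\sup_X|\Delta|,
$$
and (ii) gives the assertion of the lemma.

(iv) Start with the walk that is $0$ at even and $1$ at odd integers. A \emph{block} is a set $\{\lambda_{j+1},\dots,\lambda_{j+2K}\}$ with $j\in2K\bZ$. It is \emph{short} if its diameter is at most $4K$. On a short block we may replace the walk by a tent
$$
\omega(j+r)=\pm\min(r,2K-r),\qquad 0\le r\le2K .
$$
This changes $\omega\circ n$ only on $[\lambda_{j+1},\lambda_{j+2K})$. The integral of $\omega\circ n$ over this interval becomes $\pm Q$, where
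\begin{equation}\label{eq:Q}
Q=\sum_{r=1}^K(\lambda_{j+K+r}-\lambda_{j+r})\in[4K,4K^2].
\end{equation}

(v) Let $a,b\in X$ with $\ell=b-a\ge16K^2$. The interval $(a,b]$ contains at least $2\ell-2(K+1)$ points of $\Lambda$, and hence at least $\ell/K-4$ blocks. At most $\ell/(4K)$ of them are not short, so at least $\ell/(2K)$ are short. Put a tent on each of these short blocks.

By \eqref{eq:Q} their numbers $Q$ add up to at least $2\ell$. The rest of $(a,b]$ contributes a number in $[0,\ell]$ to $\Delta(b)-\Delta(a)$. Thus $\Delta(b)-\Delta(a)\ge2\ell$ if all tents are positive, and $\Delta(b)-\Delta(a)\le-\ell$ if all are negative. Reversing one tent changes this increment by at most $8K^2$. By reversing the tents one at a time, we can bring it within $4K^2$ of any prescribed number in $[-\ell,\ell]$.

(vi) Let $Y$ be a maximal subset of $X$ with mutual distances at least $16K^2$, and fix $y_0\in Y$. Apply (v) to the intervals between consecutive points of $Y$, moving away from $y_0$ in both directions. At each step prescribe the increment that cancels the error accumulated so far. This is possible because that error is at most $4K^2\le\ell$. We obtain a walk with $|\omega|\le K$ and
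$$
|\Delta(y)-\Delta(y_0)|\le4K^2\qquad\text{for all }y\in Y .
$$
Every point of $X$ lies within $16K^2$ of $Y$, and $|\Delta'|\le K$. Hence $\Delta$ is bounded on $X$, as required in (iii).
\end{proof}

\end{document}
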